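\documentclass[final,1p,times,number]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\def\para{\vspace{1.5mm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{Spectral Picard-Vessiot fields \\ from a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an algebro-geometric Schr\"odinger operator with spectral curve
$\Gamma$. Morales-Ruiz, Rueda and Zurro showed that a single transcendental
solution $\Psi$ of $L\Psi=\lambda\Psi$ generates a Picard-Vessiot extension of the
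differential field of $\Gamma$, although the constants of that field are not
algebraically closed. We give a short and self-contained proof. The field of the
curve carries a degree which differentiation never increases, and the Riccati
equation forces $\Psi'/\Psi$ to have degree one. Because this degree is positive,
$\Psi$ is transcendental and brings no new constants. Because it is odd,
conjugation on the curve supplies a second solution.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $K$ be a differential field of characteristic zero with field of constants
$C$, and let $L=-\partial^2+u$ with $u\in K$. This note concerns the field
generated by the solutions of
\begin{equation}\label{eq-problem}
L\Psi=\lambda\Psi
\end{equation}
when $\lambda$ is a constant indeterminate and $L$ is \emph{algebro-geometric}. In
that case $L$ comes with a monic operator $A\in K[\partial]$ of odd order $2s+1$,
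its \emph{partner}, and a polynomial $R\in C[\lambda]$ such that
\begin{equation}\label{eq-data}
LA=AL,\qquad A^2+R(L)=0,\qquad \deg R=2s+1 .
\end{equation}
The \emph{spectral curve} $\Gamma$ is the plane curve $\mu^2+R(\lambda)=0$, which
may be singular. Its function fields over $C$ and over $K$ are written $C(\Gamma)$
and $K(\Gamma)$. The derivation of $K$ is extended to $K(\Gamma)$ by
$\lambda'=\mu'=0$.

\para

The integration of \eqref{eq-problem} by quadratures for arbitrary $\lambda$ was
studied by Drach \cite{Drach}, and the curve is due to Burchnall and Chaundy
\cite{BC}. Braverman, Etingof and Gaitsgory \cite{BEG} characterized these
operators by the commutativity of the differential Galois group at a generic
$\lambda$, and Brezhnev \cite{Brez} related their Picard-Vessiot theory to theta
function formulas. Morales-Ruiz, Rueda and Zurro \cite{MRZ} took $K(\Gamma)$ itself
as the base field, with $K=C\langle u\rangle$ and $C$ algebraically closed. Their
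first step was to find its constants \cite[Theorem B]{MRZ}.

\begin{thmA}
An element of $K(\Gamma)$ has derivative zero if and only if it lies in
$C(\Gamma)$.
\end{thmA}

The usual existence theorem for Picard-Vessiot extensions requires algebraically
closed constants, so it does not apply over $K(\Gamma)$. The main result of
\cite{MRZ} provides such an extension nevertheless. It is built from the
\emph{intrinsic right factor} of $L-\lambda$, that is, the monic greatest common
right divisor of $L-\lambda$ and $A-\mu$ in $K(\Gamma)[\partial]$, which has order
one. The following statement contains Theorem C and Theorem 4.11 of \cite{MRZ}.

\begin{thmB}
Let $\partial-\phi$ be a right factor of $L-\lambda$ in $K(\Gamma)[\partial]$, for
instance the intrinsic one. Let $\Psi$ be a nonzero element of any differential
field extension of $K(\Gamma)$ with $\Psi'=\phi\Psi$, and put
$\cE=K(\Gamma)\langle\Psi\rangle$. Then:
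\begin{enumerate}
\item $\Psi$ is transcendental over $K(\Gamma)$;
\item the constants of $\cE$ are the elements of $C(\Gamma)$;
\item $\cE$ is generated over $K(\Gamma)$ by a fundamental set of solutions of
\eqref{eq-problem}.
\end{enumerate}
Thus $\cE$ is a spectral Picard-Vessiot field of \eqref{eq-problem} over $\Gamma$.
\end{thmB}

The proof in \cite{MRZ} computes $\phi$ by differential subresultants. It then uses
normal forms modulo the equation of the curve, with divisibility arguments split
into cases, first to find the constants and again to show that no nonzero integer
multiple of $\phi$ is a logarithmic derivative. It ends by invoking a theorem of
Bronstein \cite[Theorem 5.1.2]{Bron}. The later accounts \cite[Section 5]{Rueda}
and \cite[Appendix B]{MRaZ} quote the result from \cite{MRZ}, and we know of no
other proof.

\para

Our proof needs no formula for $\phi$ and quotes no theorem. Its point is that
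\emph{$\phi$ has a simple pole at $\lambda=\infty$, where a logarithmic derivative
has none}. Both halves of this statement take a few lines.

\para

Several ingredients are borrowed. The plan of excluding logarithmic derivatives and
then pairing the two conjugate factors of $L-\lambda$ is that of \cite{MRZ}. Lemma
\ref{lem-monomials} is a classical argument from integration in finite terms, see
\cite{Ros} and \cite[Section 5.1]{Bron}. The behaviour $\phi\sim\sqrt{-\lambda}$ is
familiar from finite-gap theory \cite[Chapter 1]{GH}, and comparing pole orders in
a Riccati equation is a basic device of Kovacic's algorithm \cite{Kov}, there with
respect to the independent variable. What we add is the use of the pole in the
spectral parameter to prove all three parts of Theorem B.

\para

\noindent{\it Outline.} Section \ref{sec-field} introduces the degree and proves
Theorem A. Section \ref{sec-PV} proves Theorem B and works out an example. Section
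\ref{sec-remarks} comments on the hypotheses.

\para

\noindent{\bf Notation.} We abbreviate $K(\Gamma)$ to $F$. Angle brackets denote a
generated differential field, and a \emph{constant} is an element with derivative
zero. For $p\in K(\lambda)$, $\deg p$ is the degree of the numerator minus that of
the denominator, and $\deg 0=-\infty$. Numbered references to \cite{MRZ} follow its
arXiv version.

\section{Degree and constants in the field of the spectral curve}\label{sec-field}

Having odd degree, $-R$ is not a square in $K(\lambda)$. Hence
\[
F=K(\lambda)\oplus K(\lambda)\mu,\qquad
C(\Gamma)=C(\lambda)\oplus C(\lambda)\mu .
\]
For $v=p+q\mu$ with $p,q\in K(\lambda)$ we have $v'=p'+q'\mu$. The conjugation
$v\mapsto\bar v=p-q\mu$ is therefore a differential automorphism of $F$, with fixed
field $K(\lambda)$. Define
\begin{equation}\label{eq-degree}
d(v)=\deg(v\bar v)=\deg(p^2+Rq^2)=\max\{2\deg p,\ 2\deg q+\deg R\}.
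\end{equation}
The last equality holds because the degrees of $p^2$ and $Rq^2$, when finite, have
different parities. Note that $d=2\deg$ on $K(\lambda)$.

\begin{lem}\label{lem-degree}
For all $v,w\in F$,
\[
d(vw)=d(v)+d(w),\qquad d(v+w)\le\max\{d(v),d(w)\},\qquad d(v')\le d(v).
\]
\end{lem}

\begin{proof}
The first rule follows from $d(v)=\deg(v\bar v)$, and the second from the last
expression in \eqref{eq-degree}. The derivation acts on a polynomial in $\lambda$
through its coefficients, so it does not raise the degree. By the quotient rule,
$\deg p'\le\deg p$ for every $p\in K(\lambda)$. The third rule now follows from the
last expression in \eqref{eq-degree}.
\end{proof}

As usual, the first two rules imply that $d(v+w)=d(v)$ whenever $d(w)<d(v)$.

\para

The next lemma will be applied twice, to $t=\lambda$ and to $t=\Psi$. Let $k$ be a
differential field, and let $t\neq0$ be an element of a differential field
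extension with $t'=\eta t$, $\eta\in k$. Call $at^n$, with $a\in k$ and $n\in\bbZ$,
a \emph{monomial}. Its derivative is
\begin{equation}\label{eq-monomial}
(at^n)'=(a'+n\eta a)\,t^n .
\end{equation}

\begin{lem}\label{lem-monomials}
\begin{enumerate}
\item If $t$ is algebraic over $k$, then some monomial $at^n$ with $a\ne0$ and
$n\neq0$ is constant.
\item If $t$ is transcendental over $k$, then every constant of $k(t)$ is a
quotient of two sums of constant monomials.
\end{enumerate}
\end{lem}

\begin{proof}
1. As $t\ne 0$, its minimal equation can be written $1+a_1t+\dots+a_mt^m=0$, with
$a_m\neq0$. Differentiating gives a linear relation over $k$ among $t,\dots,t^m$.
These are linearly independent, so $(a_mt^m)'=0$.

2. Write the constant as $c=P/Q$, with $P,Q\in k[t]$ coprime and $Q$ monic of
degree $m$. From $P'Q=PQ'$ we see that $Q$ divides $Q'$. By \eqref{eq-monomial},
$Q'$ has degree at most $m$ and its coefficient of $t^m$ is $m\eta$, so
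$Q'=m\eta Q$. Thus $t^{-m}Q$ is constant, and so is $t^{-m}P=c\,t^{-m}Q$. By
\eqref{eq-monomial} and the linear independence of the powers of $t$, each term of
these two Laurent polynomials is constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
The constant monomials for $k=K$ and $t=\lambda$ are the $a\lambda^n$ with
$a\in C$. By Lemma \ref{lem-monomials}, the constants of $K(\lambda)$ are the
elements of $C(\lambda)$. Finally, $p+q\mu$ is constant exactly when $p$ and $q$
are.
\end{proof}

\section{Spectral Picard-Vessiot fields}\label{sec-PV}

\begin{defi}[{\cite[Definition 4.2]{MRZ}}]
A \emph{spectral Picard-Vessiot field} of \eqref{eq-problem} over $\Gamma$ is a
differential field with constants $C(\Gamma)$ that is generated over $F$ by a
fundamental set of solutions of \eqref{eq-problem}.
\end{defi}

We first check that the intrinsic factor has order one, as asserted in the
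introduction. The proof of Theorem B does not depend on this.

\begin{prop}\label{prop-factor}
The operators $L-\lambda$ and $A-\mu$ generate a left ideal of $\cD=F[\partial]$ of
the form $\cD(\partial-\phi)$, with $\phi\in F$.
\end{prop}

\begin{proof}
The left ideal $J=\cD(L-\lambda)$ is stable under conjugation of coefficients,
which exchanges $A-\mu$ and $A+\mu$. Since $2\mu\notin J$, neither of these two
operators lies in $J$. So $J+\cD(A-\mu)$ is strictly larger than $J$, and its monic
generator has order at most one. If the order were zero, we could write
$1=P(L-\lambda)+Q(A-\mu)$ with $P,Q\in\cD$. Multiplying on the right by $A+\mu$ and
using \eqref{eq-data} would give
\[
A+\mu=P(A+\mu)(L-\lambda)+Q\bigl(R(\lambda)-R(L)\bigr)\in J,
\]
a contradiction.
\end{proof}

For any $\phi\in F$ we have
$L-\lambda=(-\partial-\phi)(\partial-\phi)+(u-\lambda-\phi'-\phi^2)$. Hence
$\partial-\phi$ is a right factor of $L-\lambda$ if and only if $\phi$ solves the
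Riccati equation
\begin{equation}\label{eq-Riccati}
\phi'+\phi^2=u-\lambda .
\end{equation}

\begin{lem}\label{lem-one}
Every solution $\phi\in F$ of \eqref{eq-Riccati} has $d(\phi)=1$.
\end{lem}

\begin{proof}
We have $d(\phi'+\phi^2)=d(u-\lambda)=2$. By Lemma \ref{lem-degree} this rules out
$d(\phi)\le0$. So $d(\phi')\le d(\phi)<d(\phi^2)$, and therefore
$2=d(\phi^2)=2d(\phi)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Since $\Psi'=\phi\Psi$, we have $\cE=F(\Psi)$.

\para

\emph{Parts 1 and 2.} Suppose that $v\Psi^n$ is constant, with $0\neq v\in F$ and
$n\neq0$. Then $v'=-n\phi v$, so $d(v')=d(v)+1$ by Lemma \ref{lem-one}. This
contradicts Lemma \ref{lem-degree}. Thus, for $k=F$ and $t=\Psi$, the only constant
monomials are the constants of $F$. By Lemma \ref{lem-monomials}, $\Psi$ is
transcendental over $F$ and every constant of $\cE$ lies in $F$. By Theorem A,
these constants form $C(\Gamma)$.

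\para

\emph{Part 3.} As $d(\phi)$ is odd, $\phi\notin K(\lambda)$, so
$\delta=\phi-\bar\phi$ is nonzero. The conjugate $\bar\phi$ also solves
\eqref{eq-Riccati}, and subtracting the two equations gives
$\delta'=-(\phi+\bar\phi)\delta$. Consequently
\[
\Psi_-=\frac{1}{\delta\Psi}\in\cE
\qquad\text{satisfies}\qquad
\Psi_-'=\bar\phi\,\Psi_- .
\]
Both $\partial-\phi$ and $\partial-\bar\phi$ are right factors of $L-\lambda$, so
$\Psi$ and $\Psi_-$ solve \eqref{eq-problem}. Their Wronskian is
$\Psi\Psi_-'-\Psi'\Psi_-=-\delta\Psi\Psi_-=-1$. Hence they form a fundamental set,
and $\cE=F\langle\Psi,\Psi_-\rangle$.
\end{proof}

An element $\Psi$ as in Theorem B always exists: adjoin an indeterminate $\Psi$ to
$F$ and extend the derivation by $\Psi'=\phi\Psi$. Together with Proposition
\ref{prop-factor}, this proves the existence of spectral Picard-Vessiot fields.

\begin{ex}
Take the Rosen-Morse potential $u=-2/\cosh^2x$, and put $T=\tanh x$, so that
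$K=\bbC\langle u\rangle=\bbC(T)$. Here $A=(\partial-T)\,\partial\,(\partial+T)$ and
$R=\lambda(\lambda+1)^2$. The parametrization $\lambda=-\tau^2$, $\mu=\tau^3-\tau$
identifies $F$ with $K(\tau)$. Conjugation becomes $\tau\mapsto-\tau$, and $d$
becomes the degree in $\tau$. The intrinsic factor is given by
\[
\phi=\tau-\frac{1-T^2}{\tau-T},
\]
which visibly has degree one. The two solutions in the proof are
\[
\Psi=(\tau-T)\,e^{\tau x},\qquad
\Psi_-=\frac{(\tau+T)\,e^{-\tau x}}{2\tau(\tau^2-1)} .
\]
\end{ex}

\section{Concluding remarks}\label{sec-remarks}

The proof of Theorem B uses only two facts: $R\in C[\lambda]$ has odd degree, and
$\phi$ solves \eqref{eq-Riccati}. It does not need $C$ to be algebraically closed,
$K$ to be generated by $u$, or $A$ to have minimal order. Singular points of
$\Gamma$ play no role.

\para

The Riccati equation cannot be replaced by the shape of $\phi$. The proof of
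\cite[Lemma 4.10]{MRZ} appeals only to the form $\phi=(\mu+\alpha)/\varphi$, with
nonzero $\alpha,\varphi\in K[\lambda]$. But for any nonconstant $w\in K$, the
logarithmic derivative
\[
\frac{(\mu+w)'}{\mu+w}=\frac{\mu-w}{-(R+w^2)/w'}
\]
has this form too, so that argument needs a further input. Lemma \ref{lem-one}
supplies it. The statement of \cite[Lemma 4.10]{MRZ}, that $v'=n\phi v$ has no
solution $0\neq v\in F$ for any integer $n\ne0$, is correct: it is the first step
of our proof of Theorem B.

\end{document}
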